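\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\aut}{Aut}
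\DeclareMathOperator{\diag}{diag}

\title[Infinite profinite genus among smooth varieties]{Infinite profinite genus among fundamental groups of smooth algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct infinitely many smooth affine varieties over $\Q$ which have the same \'etale homotopy type over $\C$, but whose topological fundamental groups are pairwise non-commensurable. The varieties are aspherical and their groups embed in $\SL_6(\Z)$. So the \'etale fundamental group of a smooth variety does not determine the topological one up to finitely many possibilities, even among linear groups. This already fails for affine surfaces.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Context and related results}

The \'etale fundamental group of a smooth complex variety is the profinite completion of its topological fundamental group. This paper concerns how much is lost in the completion.

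\begin{quote}
\textbf{Question.} Is a residually finite fundamental group of a smooth complex variety determined, among such groups, up to finitely many possibilities by its profinite completion?
\end{quote}

This is the finite genus problem for fundamental groups of varieties. To our knowledge it has remained open, and we answer it in the negative. Residual finiteness has to be assumed: it can fail for these groups \cite{Toledo}, and Hu and Wu \cite{HuWu} recently found projective surfaces with infinite fundamental group and trivial \'etale fundamental group. We first recall what is known for varieties, and then what is known for abstract groups.

\subsubsection{Varieties with the same \'etale fundamental group}

In 1964 Serre \cite{Serre64} found two Galois conjugate projective varieties with non-isomorphic fundamental groups. Conjugate varieties have the same \'etale homotopy type, so these groups have the same completion. The phenomenon was later found among Shimura varieties by Milne and Suh \cite{MS}, among quotients of products of curves by Bauer, Catanese and Grunewald \cite{BCG} and by Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ}, among ball quotients by Stover \cite{Stover}, and among complements of line arrangements in \cite{ACGM}.

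A variety over a number field has only finitely many conjugates, so this method cannot produce an infinite family. All earlier families that we know of, with residually finite groups, are finite.

Several theorems point towards finiteness. Polycyclic groups have finite genus \cite{GPS}, and so do simply connected finite complexes \cite{Wilkerson}. Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV} showed that products of surface groups are determined by their completions among residually finite K\"ahler groups.

\subsubsection{Infinite genus and free quotients}

Among abstract groups infinite genus does occur; see Pickel \cite{Pickel}, Bridson \cite{Bridson} and, recently, Vankov \cite{Vankov}. Our starting point is the construction of Piwek \cite{Piwek}, which builds on work of Grunewald and Zalesskii \cite{GZ}. Let a free group $F$ act on a group $N$ through $\varphi\colon F\to\aut(N)$. By Gasch\"utz' Lemma, the completion of $N\rtimes_\varphi F$ depends only on the image of $\varphi$. In favourable cases the group itself also remembers the \emph{T-system} of $\varphi$, that is, its class under automorphisms of $F$ and of the image. An image with infinitely many T-systems then gives an infinite family.

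A semidirect product with free quotient is the kind of group one gets from a family of varieties over an affine curve. The difficulty is that $\varphi$ must then be the monodromy of an algebraic family, which is a severe restriction. For example, on a fixed curve only finitely many rational local systems of a given rank come from polarised integral variations of Hodge structure \cite{Deligne}.

We get around this by using families of semi-abelian varieties, whose monodromy is not semisimple. Its unipotent part records a map from the curve to an elliptic curve, and such maps form an infinite group. Our homomorphisms $\varphi$ are injective and have different images, but the images have the same closure in $\GL_5(\widehat\Z)$. That is all Gasch\"utz' Lemma needs.

\subsection{Original results}

Let $K\subseteq\C$ be a field. A \emph{Belyi curve} over $K$ is a smooth geometrically connected curve $C$ with a finite \'etale map $\lambda\colon C\to\PP^1\setminus\{0,1,\infty\}$. It carries the Legendre family of elliptic curves
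\[
\cE\to C,\qquad \cE_c\colon\ y^2=x(x-1)(x-\lambda(c)).
\]
Let $E$ be an elliptic curve over $K$ with a non-zero invariant differential $\omega$. For a morphism $s\colon C\to E$, let $\cL_s$ be the line bundle on $C\times E$ given by the graph of $s$ minus the graph of the zero map. Write $\cL_s^\times$ for the complement of its zero section, and put
\[
X_s:=\cE\times_C\cL_s^\times .
\]
This is a smooth quasi-projective fourfold over $K$. It is a $\Gm$-torsor over the threefold $\cE\times E$, which does not depend on $s$.

All fundamental groups and \'etale homotopy types below are taken after base change to $\C$. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Theorem~\ref{thm:A} is the general construction, and Theorem~\ref{thm:B} applies it to an explicit curve of genus two.

\begin{thmx}\label{thm:A}
Let $C$ be a Belyi curve and $E$ an elliptic curve. Let $a,b\colon C\to E$ be morphisms such that $a^*\omega$ and $b^*\omega$ are linearly independent. For $k\in\Z$ put $s_k=a+kb$ and $X_k=X_{s_k}$.
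\begin{enumerate}
\item Each $X_k$ is aspherical, and $\pi_1(X_k)$ embeds in $\SL_6(\Z)$.
\item There is an integer $n\ge1$ such that the varieties $X_k$ with $k\in n\Z$ all have the same \'etale homotopy type.
\item Suppose that $\pi_1(X_k)$ and $\pi_1(X_l)$ are commensurable. Then for every critical point $c$ of $s_k$ there is a critical point $c'$ of $s_l$ such that $\cE_{c'}$ is isogenous to $\cE_c$ or to its complex conjugate.
\end{enumerate}
\end{thmx}

\begin{thmx}\label{thm:B}
There are pairwise non-commensurable groups $G_1,G_2,\ldots<\SL_6(\Z)$ with isomorphic profinite completions, such that each $G_i$ is the fundamental group of each of the following, all defined over $\Q$:
\begin{itemize}
\item an aspherical smooth quasi-projective fourfold;
\item an aspherical smooth affine sixfold;
\item a smooth affine surface.
\end{itemize}
The fourfolds and sixfolds all have the same \'etale homotopy type.
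\end{thmx}

Since the varieties are defined over $\Q$, Galois conjugation plays no part. Dimension two is the least possible: the group of a smooth curve is determined by the first Betti numbers of itself and of its subgroups of index two, and these are visible in the completion.

Our varieties are not compact. We do not settle the Question within the smaller class of projective varieties, and Remark~\ref{rem:compact} shows where the method uses non-compactness.

\subsection{How this paper is structured}

Section~\ref{sec:profinite} collects the facts about profinite groups that we need. Section~\ref{sec:extensions} defines a family of groups $\Z^5\rtimes F$ and shows that many of them share a completion. Section~\ref{sec:varieties} identifies them as the fundamental groups of the $X_s$. Section~\ref{sec:detecting} tells them apart up to commensurability. Section~\ref{sec:final} proves the two theorems.

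\section{Auxiliary results on profinite groups}\label{sec:profinite}

We use Gasch\"utz' Lemma in the following form; see \cite[Lemmas 4.2 and 4.3]{JK} or \cite[Corollary 2.3]{Piwek}.

\begin{lemma}\label{lem:gaschutz}
Let $F$ be a free group of finite rank, and let $p_1,p_2\colon\widehat F\to\Delta$ be continuous surjections onto a profinite group. Then $p_1=p_2\circ\varepsilon$ for some $\varepsilon\in\aut(\widehat F)$.
\end{lemma}

The next statement is \cite[Corollary 3.9]{Piwek} for a free abelian kernel, with equality of images weakened to equality of closures. The proof is the same.

\begin{proposition}\label{prop:closure}
Let $F$ be a free group of finite rank. Let $\varphi_1,\varphi_2\colon F\to\GL_d(\Z)$ be homomorphisms whose images have the same closure in $\GL_d(\widehat\Z)$. Then $\Z^d\rtimes_{\varphi_1}F$ and $\Z^d\rtimes_{\varphi_2}F$ have isomorphic profinite completions.
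\end{proposition}

\begin{proof}
Consider the subgroups $m\Z^d\rtimes F'$, where $F'\triangleleft F$ has finite index and acts trivially on $(\Z/m)^d$. They are cofinal among the normal subgroups of finite index. So the completions are $\widehat\Z^d\rtimes_{\widehat\varphi_i}\widehat F$, where $\widehat\varphi_i\colon\widehat F\to\GL_d(\widehat\Z)$ extends $\varphi_i$.

The two maps $\widehat\varphi_i$ have the same image. By Lemma~\ref{lem:gaschutz}, $\widehat\varphi_1=\widehat\varphi_2\circ\varepsilon$ for some $\varepsilon\in\aut(\widehat F)$. Then $(v,\gamma)\mapsto(v,\varepsilon(\gamma))$ is an isomorphism.
\end{proof}

The following lemma is well known, and we include the short proof.

\begin{lemma}\label{lem:ab}
Every abelian profinite quotient of an open subgroup of $\SL_2(\widehat\Z)$ is finite.
\end{lemma}

\begin{proof}
An open subgroup contains a principal congruence subgroup $\prod_pK_p$ whose level $m$ is divisible by $6$. Let $K_p'$ be the closed commutator subgroup of $K_p$. It is enough to show that $K_p'=K_p$ for $p\nmid m$, and that $K_p'$ is open for $p\mid m$.

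Write $u(x)$ and $l(x)$ for the upper and lower elementary matrices, and $d(t)=\diag(t,t^{-1})$. Then
\[
[d(t),u(x)]=u\big((t^2-1)x\big),\qquad [d(t^{-1}),l(x)]=l\big((t^2-1)x\big).
\]
If $p\nmid m$, take $t=2$. Then $K_p'$ contains all elementary matrices, so it equals $\SL_2(\Z_p)$.

If $p\mid m$, take $t=1+m$. Then $K_p'$ contains $u(x)$ and $l(x)$ for all $x\in p^f\Z_p$, for some $f\ge1$. The identity
\[
u(x)\,l(y)=l(y/t)\,d(t)\,u(x/t),\qquad t=1+xy,
\]
shows that $K_p'$ contains $d(t)$ whenever $t\equiv1\bmod p^{2f}$. Every matrix congruent to the identity modulo $p^{2f}$ is a product of three matrices of these kinds.
\end{proof}

For the spaces we consider, the completion of the group determines the \'etale homotopy type.

\begin{proposition}\label{prop:etale}
Let $X$ be an aspherical smooth connected complex variety with fundamental group $G=\Z^d\rtimes F$, where $F$ is free of finite rank. Then the \'etale homotopy type of $X$ is weakly equivalent to $K(\widehat G,1)$.
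\end{proposition}

\begin{proof}
The \'etale homotopy type of $X$ is the profinite completion of the homotopy type of $X(\C)$ \cite[\S12]{AM}. The completion of $K(G,1)$ is weakly equivalent to $K(\widehat G,1)$ when $G$ is good in the sense of Serre \cite[\S6]{AM}. Finally, $F$ and $\Z^d$ are good, and hence so is an extension of $F$ by $\Z^d$ \cite[I.2.6, Exercise 2]{SerreGC}.
\end{proof}

\section{Extensions with free quotient}\label{sec:extensions}

In this section $F$ is a free subgroup of finite index in $\SL_2(\Z)$, and $\Lambda\cong\Z^2$ carries a unimodular alternating form $\langle\ ,\ \rangle$.

\subsection{The groups}

\begin{definition}\label{def:G}
Let $\sigma\colon F\to\Lambda$ be a homomorphism. Let $F$ act on $N=\Z^2\oplus\Lambda\oplus\Z\cong\Z^5$ by
\[
\varphi_\sigma(\gamma)(v,m,z)=\big(\gamma v,\ m,\ z+\langle\sigma(\gamma),m\rangle\big).
\]
We put $G(\sigma)=N\rtimes_{\varphi_\sigma}F$.
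\end{definition}

The action on the first summand is faithful, so $\varphi_\sigma$ embeds $F$ in $\SL_5(\Z)$. Therefore
\begin{equation}\label{eq:linear}
G(\sigma)\hookrightarrow\Z^5\rtimes\SL_5(\Z)<\SL_6(\Z).
\end{equation}
In particular $G(\sigma)$ is residually finite.

The first summand is there to prevent automorphisms of $F$ from moving $\sigma$ around. It has much less effect on $\widehat F$, because $\widehat F\to\SL_2(\widehat\Z)$ has a large kernel.

\subsection{Isomorphic completions}

\begin{proposition}\label{prop:same}
Let $\alpha,\beta\colon F\to\Lambda$ be homomorphisms such that the image of $(\alpha,\beta)$ has finite index in $\Lambda^2$. Then there is $n\ge1$ such that the groups $G(\alpha+k\beta)$ with $k\in n\Z$ have isomorphic profinite completions.
\end{proposition}

\begin{proof}
Extend the inclusion of $F$ and the map $(\alpha,\beta)$ to continuous homomorphisms
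\[
\rho\colon\widehat F\to\SL_2(\widehat\Z),\qquad \theta\colon\widehat F\to\widehat\Lambda^2 .
\]
Both have open image, the first because $\SL_2(\Z)$ is dense in $\SL_2(\widehat\Z)$. Let $R=\ker\rho$. The group $\theta(\widehat F)/\theta(R)$ is an abelian quotient of $\rho(\widehat F)$, so it is finite by Lemma~\ref{lem:ab}. Hence there is $n\ge1$ with $\theta(R)\supseteq n\widehat\Lambda^2$.

For $k\in n\Z$, let $\Delta_k$ be the image of
\[
(\rho,\ \alpha+k\beta)\colon\widehat F\to\SL_2(\widehat\Z)\times\widehat\Lambda .
\]
Given $m\in n\widehat\Lambda$, choose $r\in R$ with $\theta(r)=(m,0)$. This element maps to $(1,m)$, so $\Delta_k$ contains $1\times n\widehat\Lambda$. Modulo this subgroup the map does not depend on $k$, since $n$ divides $k$. Therefore $\Delta_k=\Delta_0$.

The formula in Definition~\ref{def:G}, with $\sigma(\gamma)$ replaced by an arbitrary element of $\widehat\Lambda$, gives a continuous homomorphism $\SL_2(\widehat\Z)\times\widehat\Lambda\to\GL_5(\widehat\Z)$. It sends $\Delta_k$ onto the closure of $\varphi_{\alpha+k\beta}(F)$. These closures thus coincide, and Proposition~\ref{prop:closure} applies.
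\end{proof}

\section{Realising the extensions by varieties}\label{sec:varieties}

\subsection{Uniformisation}\label{ssec:unif}

Let $C$ be a Belyi curve and $\HH$ the upper half-plane. The period map of the Legendre family identifies the universal cover of $\PP^1\setminus\{0,1,\infty\}$ with $\HH$, and the deck group with $\Gamma(2)/\{\pm1\}$. This classical fact has the following consequences, for a suitable basis of the first homology of a fibre of $\cE$.
\begin{itemize}
\item The monodromy of $\cE$ identifies $\pi_1(C)$ with a free subgroup $F$ of finite index in $\SL_2(\Z)$.
\item We have $C(\C)=F\backslash\HH$, and the fibre of $\cE$ over the image of $\tau\in\HH$ is isomorphic to $\C/(\Z+\tau\Z)$.
\end{itemize}

Write $E(\C)=\C/\Lambda$, so that $\Lambda=\pi_1(E)$, and let $\langle\ ,\ \rangle$ be the intersection form. A morphism $s\colon C\to E$ induces a homomorphism $s_*\colon F\to\Lambda$. It lifts to a holomorphic function $\tilde s\colon\HH\to\C$ with
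\begin{equation}\label{eq:lift}
\tilde s(\gamma\tau)=\tilde s(\tau)+s_*(\gamma)\qquad(\gamma\in F).
\end{equation}
It also extends to the smooth compactification $\overline C$ of $C$, because $E$ is projective.

\subsection{The fourfolds}

\begin{proposition}\label{prop:pi1}
The variety $X_s$ is aspherical, and $\pi_1(X_s)\cong G(s_*)$.
\end{proposition}

\begin{proof}
The space $\cL_s^\times$ is a principal $\C^*$-bundle over the aspherical space $C\times E$. So it is aspherical, and there is a central extension
\[
1\to\Z\to\pi_1(\cL_s^\times)\to F\times\Lambda\to1 .
\]
Let $x,y\in F\times\Lambda$ commute, and let $f$ be a map from the $2$-torus to $C\times E$ representing them. The commutator of lifts of $x$ and $y$ is the degree of $f^*\cL_s$, up to a sign depending only on conventions.

To compute this degree, define $\delta_s\colon C\times E\to E$ by $\delta_s(c,e)=e-s(c)$. Then
\[
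\cL_s=\delta_s^*\cO_E(0)\otimes\delta_0^*\cO_E(0)^{-1},
\]
where $\cO_E(0)$ is the line bundle of degree one given by the origin. On fundamental groups $\delta_s$ induces $(\gamma,m)\mapsto m-s_*(\gamma)$. Hence
\[
\deg f^*\cL_s=\langle\delta_{s*}x,\delta_{s*}y\rangle-\langle\delta_{0*}x,\delta_{0*}y\rangle .
\]
This vanishes when $x,y\in\Lambda$. It equals $-\langle s_*(\gamma),m\rangle$ when $x=\gamma\in F$ and $y=m\in\Lambda$.

So the preimage of $\Lambda$ is abelian, and we may write it as $\Lambda\oplus\Z$. Since $F$ is free, $\pi_1(\cL_s^\times)=(\Lambda\oplus\Z)\rtimes F$. For the right choice of generator of $\Z$, an element $\gamma$ acts by $(m,z)\mapsto(m,z+\langle s_*(\gamma),m\rangle)$.

Finally, $X_s\to\cL_s^\times$ is the pullback of the torus bundle $\cE\to C$, which has a section. Therefore $X_s$ is aspherical and $\pi_1(X_s)=\Z^2\rtimes\pi_1(\cL_s^\times)$, where the action is through $F<\SL_2(\Z)$. This group is $G(s_*)$.
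\end{proof}

\begin{lemma}\label{lem:indep}
If $a^*\omega$ and $b^*\omega$ are linearly independent, then the image of $(a_*,b_*)\colon F\to\Lambda^2$ has finite index.
\end{lemma}

\begin{proof}
The forms $a^*\omega$ and $b^*\omega$ are holomorphic on $\overline C$. By the Hodge decomposition, they and their complex conjugates are linearly independent in $H^1(\overline C,\C)$, which injects into $H^1(C,\C)$. So $H^1(E\times E,\C)\to H^1(C,\C)$ is injective, and the claim follows by duality.
\end{proof}

\subsection{Affine varieties and surfaces}

The first half of the next proposition is an explicit case of Jouanolou's trick \cite{Jouanolou}.

\begin{proposition}\label{prop:affine}
There is a smooth affine sixfold over $K$ that is homotopy equivalent to $X_s$. There is also a smooth affine surface over $K$ with the same fundamental group as $X_s$.
\end{proposition}

\begin{proof}
The Weierstrass $x$-coordinates give a finite morphism $\cE\times E\to C\times\PP^1\times\PP^1$. Let $x_1,x_2\colon X_s\to\PP^1$ be the resulting maps, and put
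\[
X_s'=\{(\xi,p,q)\in X_s\times\PP^1\times\PP^1 \mid p\ne x_1(\xi),\ q\ne x_2(\xi)\}.
\]
This is a bundle over $X_s$ with fibre $\mathbb A^2$, so it is smooth of dimension six and homotopy equivalent to $X_s$.

The complement $Q$ of the diagonal in $\PP^1\times\PP^1$ is affine, and so is $C$. The variety $X_s'$ is a $\Gm$-torsor over a variety that is finite over $C\times Q\times Q$. Hence $X_s'$ is affine.

Now let $X\subset\PP^r$ be a smooth connected quasi-projective variety of dimension at least three. The Lefschetz theorem for such varieties \cite{HL}, \cite[II.5.1]{GM} says the following. For all hyperplanes $H$ in a non-empty Zariski open set, $X\cap H$ is smooth and connected, and $\pi_1(X\cap H)\to\pi_1(X)$ is an isomorphism. That open set contains hyperplanes defined over $\Q$. Cutting $X_s'$ four times gives the required surface.
\end{proof}

\section{Detecting commensurations}\label{sec:detecting}

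We now show that the abstract group $G(s_*)$ remembers where $s$ ramifies. This takes the place of the classification of T-systems used in \cite{Piwek}.

\begin{theorem}\label{thm:detect}
Let $s,t\colon C\to E$ be non-constant morphisms, and suppose that $G(s_*)$ and $G(t_*)$ are commensurable. Then for every critical point $c\in C(\C)$ of $s$ there is a critical point $c'\in C(\C)$ of $t$ such that $\cE_{c'}$ is isogenous to $\cE_c$ or to its complex conjugate.
\end{theorem}

\subsection{Notation and lemmas}

We keep the notation of Section~\ref{ssec:unif}, and regard $s_*$ and $t_*$ as complex-valued. Write
\[
N\otimes\Q=P\oplus U,\qquad P=\Q^2,\quad U=(\Lambda\oplus\Z)\otimes\Q .
\]
A matrix $g\in\GL_2(\Q)$ acts on $\HH$ by $g\cdot\tau=g\tau$ if $\det g>0$, and by $g\cdot\tau=g\overline\tau$ if $\det g<0$. This extends the action of $\SL_2(\Z)$.

The first lemma plays the role of \cite[Proposition 4.1]{Piwek}.

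\begin{lemma}\label{lem:char}
Let $H$ have finite index in $G(\sigma)$. Then $H\cap N$ is the largest abelian normal subgroup of $H$.
\end{lemma}

\begin{proof}
The image of $H$ in $F$ is a non-abelian free group, so it has no non-trivial abelian normal subgroup. Thus every abelian normal subgroup of $H$ lies in $N$.
\end{proof}

\begin{lemma}\label{lem:intertwine}
Suppose that $G(s_*)$ and $G(t_*)$ are commensurable. Then there are subgroups $F_1,F_2$ of finite index in $F$, a matrix $g\in\GL_2(\Q)$ with $gF_1g^{-1}=F_2$, and constants $\mu,\nu\in\C$ such that
\begin{equation}\label{eq:periods}
t_*(g\gamma g^{-1})=\mu\,s_*(\gamma)+\nu\,\overline{s_*(\gamma)}\qquad(\gamma\in F_1).
\end{equation}
\end{lemma}

\begin{proof}
Take an isomorphism $H_1\to H_2$ between subgroups of finite index, and let $F_i$ be the image of $H_i$ in $F$. By Lemma~\ref{lem:char} it sends $H_1\cap N$ onto $H_2\cap N$. So it induces an isomorphism $\gamma\mapsto\gamma'$ from $F_1$ to $F_2$, and an automorphism $A$ of $N\otimes\Q$, with
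\[
A\,\varphi_{s_*}(\gamma)\,A^{-1}=\varphi_{t_*}(\gamma')\qquad(\gamma\in F_1).
\]

Each $F_i$ contains non-trivial upper and lower elementary matrices, so it acts irreducibly on $P$. On $U$ all composition factors are trivial. Hence $A$ preserves both $P$ and $U$. Its restriction $g$ to $P$ satisfies $g\gamma g^{-1}=\gamma'$.

Consider the matrix entries of $\varphi_{s_*}(\gamma)|_U-1$ as functions of $\gamma\in F_1$. They span the same complex vector space as the two coordinates of $s_*$ in a basis of $\Lambda$, which is the span of $s_*$ and $\overline{s_*}$. Conjugation by $A|_U$ does not change this span. So it contains the coordinates of $\gamma\mapsto t_*(\gamma')$, which gives \eqref{eq:periods}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:detect}}

There are three steps. We turn \eqref{eq:periods} into an identity between functions on $\HH$, differentiate it, and compare the fibres of $\cE$. Harmonic forms were used in a similar spirit by Koberda and Mj \cite{KM} to study commensurators of normal subgroups of lattices.

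\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Let $F_1,F_2,g,\mu,\nu$ be as in Lemma~\ref{lem:intertwine}.

\textbf{Step 1.} Define $h\colon\HH\to\C$ by
\[
h(\tau)=\tilde t(g\cdot\tau)-\mu\,\tilde s(\tau)-\nu\,\overline{\tilde s(\tau)} .
\]
Each term is holomorphic or antiholomorphic, so $h$ is harmonic. By \eqref{eq:lift} and \eqref{eq:periods} it is invariant under $F_1$. It therefore descends to $F_1\backslash\HH$, which is a compact Riemann surface with finitely many points removed.

The maps $F_1\backslash\HH\to E$ and $F_2\backslash\HH\to E$ induced by $s$ and $t$ extend over the punctures. So does the conformal or anticonformal bijection $F_1\backslash\HH\to F_2\backslash\HH$ induced by $g$. Near a puncture, each term of $h$ thus agrees, up to an additive constant, with a continuous function on a whole disc. Hence $h$ is bounded near the punctures. It extends to a harmonic function on the compact surface, and so it is constant.

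\textbf{Step 2.} Let $\tau\in\HH$ lie over a critical point $c$ of $s$. The map $\HH\to C(\C)$ is a covering, so the differentials of $\tilde s$ and of its conjugate vanish at $\tau$. Since $h$ is constant and $g$ acts as a diffeomorphism, the differential of $\tilde t$ vanishes at $g\cdot\tau$. The image $c'$ of $g\cdot\tau$ in $C(\C)$ is therefore a critical point of $t$.

\textbf{Step 3.} The matrix $g$ is rational. So the lattice $\Z+(g\cdot\tau)\Z$ is homothetic to a sublattice of finite index in $\Z+\tau\Z$ if $\det g>0$, and in $\Z+\overline\tau\Z$ if $\det g<0$. Thus $\cE_{c'}$ is isogenous to $\cE_c$ or to its complex conjugate.
\end{proof}

\section{Final results}\label{sec:final}

\begin{thmA}
Let $C$ be a Belyi curve and $E$ an elliptic curve. Let $a,b\colon C\to E$ be morphisms such that $a^*\omega$ and $b^*\omega$ are linearly independent. For $k\in\Z$ put $s_k=a+kb$ and $X_k=X_{s_k}$.
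\begin{enumerate}
\item Each $X_k$ is aspherical, and $\pi_1(X_k)$ embeds in $\SL_6(\Z)$.
\item There is an integer $n\ge1$ such that the varieties $X_k$ with $k\in n\Z$ all have the same \'etale homotopy type.
\item Suppose that $\pi_1(X_k)$ and $\pi_1(X_l)$ are commensurable. Then for every critical point $c$ of $s_k$ there is a critical point $c'$ of $s_l$ such that $\cE_{c'}$ is isogenous to $\cE_c$ or to its complex conjugate.
\end{enumerate}
\end{thmA}

\begin{proof}
By Proposition~\ref{prop:pi1}, $X_k$ is aspherical with fundamental group $G(a_*+kb_*)$. Together with \eqref{eq:linear} this proves (1).

Lemma~\ref{lem:indep} allows us to apply Proposition~\ref{prop:same}. It gives $n$ such that these groups have isomorphic completions for $k\in n\Z$. Now (2) follows from Proposition~\ref{prop:etale}.

Finally $s_k^*\omega=a^*\omega+k\,b^*\omega$ is non-zero, so $s_k$ is non-constant. Hence (3) follows from Theorem~\ref{thm:detect}.
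\end{proof}

\begin{thmB}
There are pairwise non-commensurable groups $G_1,G_2,\ldots<\SL_6(\Z)$ with isomorphic profinite completions, such that each $G_i$ is the fundamental group of each of the following, all defined over $\Q$:
\begin{itemize}
\item an aspherical smooth quasi-projective fourfold;
\item an aspherical smooth affine sixfold;
\item a smooth affine surface.
\end{itemize}
The fourfolds and sixfolds all have the same \'etale homotopy type.
\end{thmB}

\begin{proof}
Over $\Q$, take
\[
C=\{(u,v)\mid v^2=u^6+1,\ uv\ne0\},\qquad \lambda=-u^6 .
\]
This cover of $\PP^1\setminus\{0,1,\infty\}$ is obtained by adjoining a sixth root of $-\lambda$ and a square root of $1-\lambda$, so it is finite \'etale. It is geometrically connected because $u^6+1$ is not a square. Let $E$ be the elliptic curve $y^2=x^3+1$, with $\omega=dx/y$, and define
\[
a(u,v)=(u^2,\ v),\qquad b(u,v)=(u^{-2},\ vu^{-3}).
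\]
Then $a^*\omega=2u\,du/v$ and $b^*\omega=-2\,du/v$ are linearly independent. So Theorem~\ref{thm:A} applies; let $n$ be the integer it provides.

We have $s_k^*\omega=2(u-k)\,du/v$, and $u$ is a local coordinate at every point of $C$. For $k\ge1$ the critical points of $s_k$ are therefore the two points with $u=k$. At both of them $\lambda=-k^6$. The fibre of $\cE$ there is defined over $\Q$, so it is its own complex conjugate, and its $j$-invariant is
\[
j_k=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}
=256\,\frac{(k^{12}+k^6+1)^3}{k^{12}(k^6+1)^2}.
\]
The number $k^{12}+k^6+1$ is coprime to $k(k^6+1)$. So an odd prime divides the denominator of $j_k$ exactly when it divides $k(k^6+1)$.

If two complex elliptic curves with invariants $j$ and $j'$ are isogenous, then $j'$ is integral over $\Z[j]$ and $j$ is integral over $\Z[j']$, by the modular equation \cite[Chapter 5]{Lang}. Suppose that $k,l\ge1$ and that $\pi_1(X_k)$ and $\pi_1(X_l)$ are commensurable. Part (3) of Theorem~\ref{thm:A} then shows that $k(k^6+1)$ and $l(l^6+1)$ have the same odd prime factors.

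Put $k_1=n$. Given $k_1,\dots,k_i$, choose an odd prime $p_i$ dividing none of the numbers $k_r(k_r^6+1)$ with $r\le i$, and put $k_{i+1}=p_ik_i$. The prime $p_i$ divides $k_r$ for every $r>i$. So the groups $G_i=\pi_1(X_{k_i})$ are pairwise non-commensurable.

Every $k_i$ is a multiple of $n$. By Theorem~\ref{thm:A}, the fourfolds $X_{k_i}$ are aspherical with the same \'etale homotopy type, and the groups $G_i$ embed in $\SL_6(\Z)$ and have isomorphic completions. Proposition~\ref{prop:affine} supplies the sixfolds and the surfaces. The sixfolds have the same \'etale homotopy type as the fourfolds by Proposition~\ref{prop:etale}.
\end{proof}

\begin{remark}\label{rem:compact}
The use of Gasch\"utz' Lemma depends on $C$ being affine. Let $\pi$ be the fundamental group of the projective curve $\overline C$. The cup product of the two coordinates of $s_*\colon\pi\to\Lambda$ is $\deg s$ times a generator of $H^2(\widehat\pi,\widehat\Z)\cong\widehat\Z$. Automorphisms of $\widehat\pi$ and of $\widehat\Lambda$ change this product only by a unit. So they can carry $s_*$ to $t_*$ only if $\deg s=\deg t$, whereas $\deg(a+kb)$ tends to infinity with $k$. Removing points from $\overline C$ kills $H^2$, and this obstruction with it. We do not know whether infinitely many pairwise non-isomorphic residually finite fundamental groups of smooth projective varieties can share a profinite completion.
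\end{remark}

\end{document}
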